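\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\PSiL}{\mathrm{P\Sigma L}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}\par\smallskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

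\begin{document}

\title[Complete and arc-transitive generalised Saxl graphs]
{Short proofs of two classifications\\ of generalised Saxl graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalised Saxl graph of a finite permutation group joins two points when
some base of minimum size contains both. Freedman, Huang, Lee and Rekv\'enyi
determined when this graph is complete for primitive groups with socle
$\LL_2(q)$, and when it is arc-transitive for primitive groups of diagonal type.
We give short proofs of both theorems, without computer calculations and without
first determining the base sizes. We also describe the graph for the one family
with socle $\LL_2(q)$ in which they left the common neighbour property and
arc-transitivity undecided.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\le\mathrm{Sym}(\Omega)$ be a finite permutation group. A \emph{base} for
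$G$ is a set of points that is fixed pointwise only by the identity, and the
\emph{base size} $b(G)$ is the least size of a base. For groups with $b(G)=2$,
Burness and Giudici \cite{BG} studied the \emph{Saxl graph}, whose edges are the
bases of size two. Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR} extended this
construction as follows.

\begin{defn}
Suppose that $b(G)\ge2$. The \emph{generalised Saxl graph} $\Sigma(G)$ has vertex
set $\Omega$, and two distinct points are adjacent when some base of size $b(G)$
contains them. If $\Sigma(G)$ is complete, then $G$ is called
\emph{semi-Frobenius}.
\end{defn}

Among the principal results of \cite{FHLR} are two complete classifications,
one concerning completeness and the other arc-transitivity. This paper gives
simpler proofs of both in full generality. We do not revisit the partial results
\cite[Theorems 1.3 \& 1.5]{FHLR}, which include computations in sporadic groups.
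Our numbering of \cite{FHLR} follows the arXiv version.

\subsection{Complete graphs}

The first classification is \cite[Theorem 1.6]{FHLR}. The types of point
stabilisers are recalled in Theorem~\ref{t:list}.

\begin{thm}\label{t:A}
Let $G$ be an almost simple primitive group with socle $G_0=\LL_2(q)$ and point
stabiliser $H$. Then $G$ fails to be semi-Frobenius precisely when
\begin{itemize}
\item[(i)] $b(G)=2$; or
\item[(ii)] $H$ has type $\GL_2(q^{1/2})$, $q\ge16$ and $|G:G_0|$ is even.
\end{itemize}
\end{thm}

The proof in \cite{FHLR} first finds $b(G)$ in every case, using the work of
Burness \cite{B07,B21} and a calculation in four-dimensional orthogonal groups.
It then uses tables of subdegrees, further matrix calculations and {\sc Magma}.
Our proof needs only the subgroup structure of $\PGaL_2(q)$. Apart from
$2$-transitive groups, one group of degree $15$ and the groups in (ii), we show
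directly that every pair of points lies in a base of size at most three. The
main saving is for subfield subgroups. We view these as stabilisers of sublines
of the projective line, and a single argument with scalar multiplications treats
them all.

In case (ii), the points of $\Omega$ are circles in a finite inversive plane. We
show that two circles are adjacent if and only if they meet. This has the
following consequence.

\begin{cor}\label{c:A}
Let $G$ be primitive with socle $\LL_2(q)$ and $b(G)\ge3$. Then any two vertices
of $\Sigma(G)$ have a common neighbour, and $\Sigma(G)$ is $G$-arc-transitive if
and only if $G$ is $2$-transitive.
\end{cor}

Both assertions are left open in \cite{FHLR} for the groups in
Theorem~\ref{t:A}(ii). Together with the base-two result
\cite[Theorem 4.22]{BH}, the corollary establishes the Common Neighbour
Conjecture \cite[Conjecture 1.2]{FHLR} for socle $\LL_2(q)$. Rizzoli and Thomas
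\cite{RT} have shown that the conjecture is false for general primitive groups.

\subsection{Arc-transitivity}

The second classification is \cite[Theorem 1.7]{FHLR}.

\begin{thm}\label{t:B}
Let $G$ be a primitive group of diagonal type with socle $T^k$. Then $\Sigma(G)$
is $G$-arc-transitive precisely when $T=A_5$, $k\in\{3,57\}$ and
$G=T^k.(\Out(T)\times S_k)$. These two groups have base size $2$.
\end{thm}

The base-two case is an earlier theorem of Huang \cite{H}, which we quote, as
\cite{FHLR} does. What is proved in \cite{FHLR}, and reproved here, is that there
are no examples with $b(G)\ge3$. The original argument uses Huang's formula for
$b(G)$ and several constructions from inside its proof. It also uses a theorem on
uniform spread, fixed point ratio estimates and {\sc Magma}.

We use none of these. For all but a few values of $k$, we obtain two inequivalent
arcs by filling a rectangular grid first along its rows and then along its
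columns. The remaining values need one explicit construction and a statement
about pairs of elements of $T$. Every result quoted in our proof of
Theorem~\ref{t:B} is also an input to the original proof. These quoted results
depend on the classification of finite simple groups, and some on computation.

\subsection*{Organisation}

Section~\ref{s:pre} states the results that we quote. Theorem~\ref{t:B} is proved
in Section~\ref{s:diag}, and Theorem~\ref{t:A} and Corollary~\ref{c:A} in
Section~\ref{s:as}. The last two sections are independent, and each identifies
the ideas that it takes from earlier work.

\section{Preliminaries}\label{s:pre}

\subsection{Simple groups and diagonal type groups}

\begin{thm}\label{t:gen}
Let $T$ be a non-abelian finite simple group.
\begin{itemize}
\item[(i)] {\rm(Guralnick and Kantor \cite{GK})} Every non-identity element of
$T$ belongs to a generating pair.
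\item[(ii)] {\rm(Leemans and Liebeck \cite[Theorem 1.1]{LL})} If $T$ is not
$A_7$, $\LL_2(q)$, $\LL_3(q)$ or $\UU_3(q)$, then $T$ is generated by an element
$u$ and an involution $v$ such that no automorphism of $T$ inverts both.
\end{itemize}
\end{thm}

In each part, an involution and its partner have different orders, as $T$ is not
dihedral. Part (ii) is stated in \cite{LL} for involutory automorphisms. This is
equivalent, since an automorphism inverting $u$ and $v$ has order two. (An error
in one table of \cite{LL} is pointed out in \cite[Section 3]{HR}. Like
\cite{FHLR}, we use only the published statement.)

\begin{thm}\label{t:two}
Let $G$ be a primitive group of diagonal type with socle $T^k$, and let
$P\le S_k$ be the group induced on the $k$ factors.
\begin{itemize}
\item[(i)] {\rm(Fawcett \cite[Theorem 1.1]{F})} If $P\notin\{A_k,S_k\}$, then
$b(G)=2$.
\item[(ii)] {\rm(Huang \cite[Theorem 2]{H})} A point stabiliser of $G$ has
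exactly one regular orbit if and only if $T=A_5$, $k\in\{3,57\}$ and
$G=T^k.(\Out(T)\times S_k)$.
\end{itemize}
\end{thm}

\subsection{Groups with socle $\LL_2(q)$}

Write $q=p^f$ with $p$ prime. As $\LL_2(4)\cong\LL_2(5)$, we may assume that
$q\ge5$. We let $\PGaL_2(q)$ act on $\PP(q)=\F_q\cup\{\infty\}$. For a subfield
$\F_r$, an \emph{$\F_r$-subline} is an image of $\F_r\cup\{\infty\}$ under
$\PGL_2(q)$. The following list goes back to Dickson; see \cite{G} or
\cite[Tables 8.1 \& 8.2]{BHRD}.

\begin{thm}\label{t:list}
Let $G\le\mathrm{Sym}(\Omega)$ be primitive with socle $G_0=\LL_2(q)$, $q\ge5$,
and point stabiliser $H$. Up to permutation isomorphism, one of the following
holds.
\begin{itemize}
\item[(a)] $H$ has type $P_1$, and $\Omega=\PP(q)$.
\item[(b)] $H$ has type $\GL_1(q)\wr S_2$, and $\Omega$ is the set of $2$-subsets
of $\PP(q)$.
\item[(c)] $H$ has type $\GL_1(q^2)$, and
$\Omega=\{\{z,z^q\}:z\in\F_{q^2}\setminus\F_q\}$.
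\item[(d)] $H$ has type $\GL_2(r)$, where $q=r^\ell$, $r\ge3$ and $\ell$ is
prime, and $\Omega$ is the $G_0$-orbit of the subline $\F_r\cup\{\infty\}$. If
$\ell=2$, then $G\le\PSiL_2(q)$.
\item[(e)] $q=p$ and $H\cong A_4$ or $S_4$.
\item[(f)] Either $q=p\equiv\pm1\pmod{10}$ and $H\cong A_5$; or $q=p^2$,
$p\equiv\pm3\pmod{10}$, $G\le\PSiL_2(q)$, $H\cap G_0\cong A_5$ and $H\cong A_5$
or $S_5$.
\end{itemize}
The group $G$ is $2$-transitive in {\rm(a)}, in {\rm(e)} for $q\le7$, and in
{\rm(f)} for $q\le11$.
\end{thm}

\section{Diagonal type groups}\label{s:diag}

Throughout this section, $T$ is a non-abelian finite simple group of order $n$.
Using Theorem~\ref{t:gen}(i), we fix non-identity elements $x,y$ with
\[
T=\la x,y\ra,\qquad |x|\ne|y|.
\]

\subsection{Rigid tuples}

Let $\iota$ be inversion on $T$. The group $\Aut(T)\times\la\iota\ra$ consists of
the automorphisms and anti-automorphisms of $T$, and it acts coordinatewise on
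$T^m$. For a subgroup $J$, call a tuple \emph{$J$-rigid} if its stabiliser in $J$
is trivial. We omit $J$ when it is the whole group.

The next result takes the place of \cite[Lemma 3.20]{FHLR}. As there and in
\cite{H}, most groups are covered by Theorem~\ref{t:gen}(ii). The treatment of
the exceptions is different.

\begin{prop}\label{p:rigid}
Let $\Inn(T)\le J\le\Aut(T)\times\la\iota\ra$ and $m\ge2$. If $T^m$ contains a
$J$-rigid tuple, then it contains one whose first two entries have different
orders.
\end{prop}

\begin{proof}
If $m\ge3$, then $(x,y,xy,1,\dots,1)$ is rigid, since an anti-automorphism fixing
it would give $xy=yx$. So let $m=2$. We first observe that
\begin{equation}\label{e:move}
\text{if $(u,v)$ is $J$-rigid, then so is $(u,u^jv)$ for every $j\ge0$.}
\end{equation}
It suffices to take $j=1$. An automorphism fixing $u$ and $uv$ fixes $v$. An
anti-automorphism in $J$ fixing $u$ and $uv$ sends $v$ to $uvu^{-1}$. Following
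it by conjugation by $u$ then gives an anti-automorphism in $J$ fixing $u$ and
$v$, which is impossible. This proves \eqref{e:move}.

Theorem~\ref{t:gen}(ii) gives the required pair except in the following cases.

\case{Case 1. $T=A_7$.}

Take $u=(1,2,\dots,7)$ and $v=(1,2,4)$. An element of $S_7$ sending $u$ to
$u^{\pm1}$ is a symmetry of a regular heptagon. If it also sends $v$ to
$v^{\pm1}$, then it preserves the scalene triangle $\{1,2,4\}$, so it is trivial.
As $\iota$ does not fix $u$, the pair is rigid.

\case{Case 2. $T=\LL_2(q)$, where $q=p^f$.}

Let $(u,v)$ be $J$-rigid. Since $\Inn(T)\le J$, the elements $u$ and $v$ do not
commute. By \eqref{e:move}, it suffices to rule out the possibility that every
$u^jv$ has order $e:=|u|$. Suppose that this occurs. Lift $u,v$ to matrices
$\hat u,\hat v\in\SL_2(\overline{\F}_p)$, and write
$\hat v=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

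If $e=p$, then we may take
$\hat u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. All the
traces $\mathrm{tr}(\hat u^j\hat v)=a+d+jc$ lie in $\{2,-2\}$, which has fewer
than $p$ elements. Hence $c=0$ and $a=d=\pm1$, so $u$ and $v$ commute, a
contradiction.

Otherwise $p\nmid e$, and we may take $\hat u$ diagonal. The preimage of
$\la u\ra$ consists of the matrices $\mathrm{diag}(\mu,\mu^{-1})$ with $\mu$ in
$M:=\{\mu:\mu^{2e}=1\}$. A lift of an element of order $e$ has trace
$\nu+\nu^{-1}$ for some $\nu\in M\setminus\{\pm1\}$. Thus $a\mu+d\mu^{-1}$ takes
fewer than $|M|/2$ values on $M$, and so takes some value at least three times.
This forces $a=d=0$, whence $e=|v|=2$. Now $u$, $v$ and $uv$ are involutions, so
$u$ and $v$ again commute.

\case{Case 3. $T=\LL_3(q)$ or $\UU_3(q)$, where $q=p^f\ge3$.}

Let $\F$ be $\F_q$ or $\F_{q^2}$ respectively, and let $\lambda$ generate
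$\F^\times$. Write $[a,b,c]$ for the upper unitriangular matrix with entries
$a,b,c$ in positions $(1,2),(2,3),(1,3)$. Let $w$ be the anti-diagonal
permutation matrix. In the unitary case we take $w$ as the Gram matrix. Then
$[a,b,c]$ and its transpose lie in $\mathrm{SU}_3(q)$ when $b=-a^q$ and
$c+c^q=-a^{q+1}$.

For $u=[a,b,c]$ and $v=[a',b',c']^{\mathsf T}$ with $aba'b'\ne0$, put
\[
I(u,v)=(aa',\ bb',\ c/(ab)).
\]
This triple is unchanged when $u,v$ are conjugated by the same diagonal matrix. A
field automorphism $\sigma$ acts on it entrywise, and the map
$\rho:g\mapsto wg^{\mathsf T}w$ swaps its first two entries. Since
$[a,b,c]^{-1}=[-a,-b,ab-c]$, inversion fixes the first two entries and replaces
the third entry $z$ by $1-z$.

We choose $u$ and $v$ as follows.
\[
\begin{array}{llll}
\LL_3(q):&u=[1,1,0],&v=[\lambda,1,c']^{\mathsf T},&I(u,v)=(\lambda,1,0);\\[2pt]
\UU_3(q):&u=[1,-1,c],&v=[\lambda,-\lambda^q,c']^{\mathsf T},
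 &I(u,v)=(\lambda,\lambda^q,-c).
\end{array}
\]
In the first row $c'\in\F_q$. In the second, $c'+(c')^q=-\lambda^{q+1}$, and $c$
is one of the $q$ solutions of $c+c^q=-1$, chosen so that $2c\ne-1$. In each row
there are $q$ choices for $c'$.

Every element of $\Aut(T)\times\la\iota\ra$ is induced by $\sigma\rho^i\iota^j$
followed by conjugation by some $D\in\GL_3(\F)$. Here $i,j\in\{0,1\}$, and $i=0$
in the unitary case. Suppose that such a map fixes the images of $u$ and $v$ in
$T$. It preserves unipotence, so it fixes $u$ and $v$ themselves. A unitriangular
matrix with both entries next to the diagonal non-zero fixes a unique full flag.
It follows that $D$ is both upper and lower triangular. Thus $D$ is diagonal, and
$\sigma\rho^i\iota^j$ fixes $I(u,v)$.

In the linear case, the third, second and first entries give in turn $j=0$, $i=0$
and $\sigma=1$. In the unitary case, the first entry gives $\sigma=1$, and the
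third then gives $j=0$. Now $D$ commutes with $u$, so it is scalar. Hence the
image of $(u,v)$ is rigid.

Finally,
\[
\mathrm{tr}(u^{-1}v)=3-aa'-bb'+(ab-c)c',
\]
and $ab-c\ne0$ in both rows. So this trace takes $q$ values as $c'$ varies. A
matrix in $\SL_3(\F)$ whose image has $p$-power order has trace $3\zeta$ with
$\zeta^3=1$. There are at most three such values, and only one if $q=3$. We may
therefore choose $c'$ so that the images of $u$ and $u^{-1}v$ have different
orders. Now apply \eqref{e:move}.
\end{proof}

\subsection{Arc-transitivity}

Let $G\le\mathrm{Sym}(\Omega)$ be primitive of diagonal type with socle $T^k$.
For the three propositions below, we assume that
\[
b(G)=m+1,\qquad m\ge2.
\]
We use the description of bases from \cite{F,H}. Points of $\Omega$ are maps
$[k]\to T$ up to left multiplication by a constant, where $[k]=\{1,\dots,k\}$.
The stabiliser $H$ of the class $\omega$ of constant maps satisfies
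$\Inn(T)\le H\le\Aut(T)\times S_k$.

The coordinates of a map $\psi:[k]\to T^m$ represent $m$ points. An element
$(\varphi,\pi)\in H$ fixes all of them if and only if there is some $g\in T^m$
with
\begin{equation}\label{e:fix}
\psi(j^\pi)=g\,\psi(j)^\varphi\qquad\text{for all }j\in[k].
\end{equation}
Call $\psi$ \emph{basic} if this happens only for the identity of $H$. Basic maps
exist, because $b(G)=m+1$. The first coordinate of any basic map represents a
neighbour of $\omega$ in $\Sigma(G)$.

The \emph{profile} of $\psi$ is the function on $T$ whose value at $t$ is the
number of $j$ such that $\psi(j)$ has first coordinate $t$. Two profiles are
\emph{equivalent} if they differ by a permutation $t\mapsto gt^\varphi$ of $T$,
with $g\in T$ and $\varphi\in\Aut(T)$. Such a permutation preserves the order of
$s^{-1}t$ for all $s,t\in T$. If $\Sigma(G)$ is $G$-arc-transitive, then $H$ is
transitive on the neighbours of $\omega$, so all basic maps have equivalent
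profiles. Our task is therefore to find two that do not.

Write $T^m=T\times U$, where $U=T^{m-1}$ has order $N\ge n\ge60$. Let
$\mathbf1,\mathbf x,\mathbf y\in U$ be the constant tuples with entries $1,x,y$.
Let $A$ be the group of permutations $z\mapsto gz^\varphi$ of $T^m$, with
$g\in T^m$ and $\varphi\in\Aut(T)$.

\begin{prop}\label{p:grid}
If $3\le k\le n^m-3$, then there are two basic maps with inequivalent profiles.
\end{prop}

\begin{proof}
By \eqref{e:fix}, an injective map is basic if its image has trivial stabiliser
in $A$. Complementing the image preserves this stabiliser and replaces the
profile $\mu$ by $N-\mu$. We may therefore assume that $3\le k\le nN/2$.

Regard a subset of $T\times U$ as the edge set of a bipartite graph with parts
$T$ and $U$. The set
\[
L=\{(x,\mathbf1),\ (1,\mathbf1),\ (1,\mathbf y)\}
\]
is a path of length three. Let $R$ be a set of $k-3$ cells in the grid
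$(T\setminus\{1,x\})\times(U\setminus\{\mathbf1,\mathbf y\})$, such that no
component of $R$ is a path of length three. An element of $A$ stabilising
$L\cup R$ preserves the component $L$ and both parts. It therefore fixes all four
vertices of $L$. Fixing $1$ and $\mathbf1$ gives $g=1$, and fixing $x$ and
$\mathbf y$ then gives $\varphi=1$. So any bijection $[k]\to L\cup R$ is basic.

Suppose that $k\ge5$. The grid has $n-2$ rows and $N-2$ columns, and
$2\le k-3\le(n-3)(N-2)$. Choose the cells of $R$ either row by row or column by
column. In both cases $R$ is connected, and it is a star if it has three edges.
The numbers of rows used in the two cases satisfy
\[
\left\lceil\frac{k-3}{N-2}\right\rceil<\min\{k-3,\ n-2\}.
\]
Thus the two profiles have supports of different sizes.

If $k=4$, take $R=\{(z,\mathbf x)\}$ with $z\in T\setminus\{1,x\}$. The profile
has value $2$ at $1$ and value $1$ at $x$ and $z$, so its class determines the
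multiset $\{|x|,|z|\}$. We may take $z$ to be either $y$ or another conjugate of
$x$. If $k=3$, then $R$ is empty and the class of the profile determines $|x|$.
Interchanging $x$ and $y$ gives the second map.
\end{proof}

Suppose now that $k\ge n^m-2$. By Theorem~\ref{t:two}(i), the projection $P$ of
$H$ to $S_k$ contains $A_k$. Also $H\cap S_k$ is normal in $P$, of index at most
$|\Aut(T)|\le n^2<|A_k|$. Hence $H\cap S_k$ is $A_k$ or $S_k$. In the first case
we use a map with one repeated value, an idea from \cite[Lemma 5.10]{H}.

\begin{prop}\label{p:alt}
If $k\ge n^m-2$ and $H\cap S_k=A_k$, then there are two basic maps with
inequivalent profiles.
\end{prop}

\begin{proof}
We claim that $k\le n^m$. A basic map $\psi$ is not invariant under any $3$-cycle
or double transposition, so it takes at least $k-1$ values. If $k>n^m$, it
follows that $\psi$ is onto, with exactly one value $z$ taken twice. Choose
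$1\ne\varphi\in\Inn(T)$, and choose $g$ with $gz^\varphi=z$. Then \eqref{e:fix}
has two solutions $\pi$, which differ by a transposition. For the even one we
have $(\varphi,\pi)\in H$, a contradiction.

Thus $e:=n^m+1-k$ lies in $\{1,2,3\}$. Let $\psi$ take the value $(1,\mathbf1)$
twice, omit the first $e$ of the values
\[
(x,\mathbf y),\quad(x,\mathbf1),\quad(x,\mathbf x),
\]
and take every other value once. Suppose that $(\varphi,\pi)\in H$ satisfies
\eqref{e:fix}. The repeated value forces $g=1$. Then $\varphi$ permutes the
omitted values, so it fixes $x$. It also fixes $y$, since $|y|\notin\{1,|x|\}$.
Hence $\varphi=1$, and so $\pi\in A_k$. As $\pi$ moves at most two points, it is
trivial. Therefore $\psi$ is basic.

The profile of $\psi$ is $N+1$ at $1$, is $N-e$ at $x$, and is $N$ elsewhere. Its
class determines $|x|$, so interchanging $x$ and $y$ gives the second map.
\end{proof}

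\begin{prop}\label{p:sym}
If $k=2$, or if $k\ge n^m-2$ and $S_k\le H$, then there are two basic maps with
inequivalent profiles.
\end{prop}

\begin{proof}
Suppose first that $k=2$. We may normalise $\psi$ so that $\psi(1)=1$ and
$\psi(2)=t=(t_1,\dots,t_m)$. Identifying the transposition $(1,2)$ with $\iota$,
we regard $H$ as a subgroup $J$ of $\Aut(T)\times\la\iota\ra$. By \eqref{e:fix},
$\psi$ is basic if and only if $t$ is $J$-rigid.

In the other case, $H=K\times S_k$ with $\Inn(T)\le K\le\Aut(T)$. Set
$J=K\times\la\iota\ra$. By \eqref{e:fix}, a map is basic if and only if it is
injective and the complement $E$ of its image has trivial stabiliser in
$T^m{:}K\le A$. Here $|E|\le2$, and a set of size at most one has non-trivial
stabiliser. So $|E|=2$, and we may normalise $E$ to $\{1,t\}$. The map
$z\mapsto gz^\varphi$ preserves $E$ exactly when either $g=1$ and $t^\varphi=t$,
or $g=t$ and $t^\varphi=t^{-1}$. Thus, once again, $\psi$ is basic if and only if
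$t$ is $J$-rigid.

In both cases a $J$-rigid tuple exists, and the class of the profile determines
$|t_1|$. By Proposition~\ref{p:rigid}, we may choose $t$ with $|t_1|\ne|t_2|$.
Swapping these two entries gives the second map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
If $b(G)\ge3$, then $\Sigma(G)$ is not $G$-arc-transitive by
Propositions~\ref{p:grid}--\ref{p:sym}. If $b(G)=2$, then the neighbours of a
point are the points in the regular orbits of its stabiliser. So $\Sigma(G)$ is
$G$-arc-transitive exactly when a point stabiliser has a unique regular orbit,
and Theorem~\ref{t:two}(ii) completes the proof.
\end{proof}

\section{Groups with socle $\LL_2(q)$}\label{s:as}

In this section $G$, $G_0$, $H$ and $\Omega$ are as in Theorem~\ref{t:list}, and
$\lambda$ is a generator of $\F_q^\times$. We consider the property
\begin{equation}\label{e:star}\tag{$\star$}
\text{any two distinct points of $\Omega$ lie in a base of size at most three.}
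\end{equation}
If \eqref{e:star} holds, then either $b(G)=2$ or $G$ is semi-Frobenius.

\subsection{Normalisers of tori}

Here the choice of the third point comes from \cite[Lemmas 4.7 \& 4.8]{B21} and
\cite[Theorem 4.7]{FHLR}, and we shorten the verification.

\begin{prop}\label{p:tori}
Property \eqref{e:star} holds in cases {\rm(b)} and {\rm(c)} of
Theorem~\ref{t:list}.
\end{prop}

\begin{proof}
We may assume that $G=\PGaL_2(q)$. Let $\alpha,\beta\in\Omega$ be distinct.

\case{Case 1. $H$ has type $\GL_1(q)\wr S_2$.}

By $3$-transitivity, we may take $\alpha=\{0,\infty\}$ and $\beta=\{1,c\}$. Let
$\gamma=\{\lambda,\infty\}$. An element $g$ fixing $\alpha$ and $\gamma$ has the
form $z\mapsto az^\sigma$, with $\sigma\in\Aut(\F_q)$ and
$a\lambda^\sigma=\lambda$. It is trivial if it fixes $1$.

Suppose that $g\ne1$ also fixes $\beta$. Then $g$ swaps $1$ and $c$, so $a=c\ne1$
and $g^2=1$. Hence $\sigma$ has order two and $c=\lambda^{1-\sqrt q}$. This
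equation cannot hold for both of the generators $\lambda$ and $\lambda^{-1}$,
since $2(\sqrt q-1)<q-1$. So one of them gives a base $\{\alpha,\beta,\gamma\}$.

\case{Case 2. $H$ has type $\GL_1(q^2)$.}

Write $\alpha=\{\zeta,\zeta^q\}$, and change coordinates on $\PP(q^2)$ by
$z\mapsto(z-\zeta)/(z-\zeta^q)$. The involution $z\mapsto z^q$ becomes
$z\mapsto z^{-q}$, and $\alpha$ becomes $\{0,\infty\}$. The other points of
$\Omega$ are the pairs $\{z,z^{-q}\}$ with $z^{q+1}\notin\{0,1\}$.

Each element of $G_\alpha$ is induced by a semilinear transformation commuting
with this involution. The involution is trivial on $\Omega$ and swaps $0$ and
$\infty$, so we may assume that the transformation fixes both. It then has the
form $z\mapsto az^\sigma$, with $a^{q+1}=1$ and $\sigma\in\Aut(\F_{q^2})$.

Let $\gamma=\{s,s^{-q}\}$, where $s^{q+1}=\lambda$, and suppose that $\gamma$ is
also fixed. If $as^\sigma=s^{-q}$, then taking norms gives
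$\lambda^\sigma=\lambda^{-1}$. This is impossible, since $p^i+1<q-1$ for
$0\le i<f$. So $as^\sigma=s$ and $\lambda^\sigma=\lambda$. The only possible
non-identity element of $G_{\alpha,\gamma}$ is therefore $z\mapsto s^{1-q}z^q$.

This element fixes $\beta=\{t,t^{-q}\}$ for at most two values of
$s^{1-q}=s^2/\lambda$. That excludes at most four of the $q+1\ge6$ choices of
$s$, and any other choice gives a base.
\end{proof}

\subsection{Subfield subgroups}

Assume that Theorem~\ref{t:list}(d) holds. Until Lemma~\ref{l:nine} we also assume
that $q\ne9$. Distinct sublines share at most two points, and the sublines
through $\infty$ are the affine lines $a\F_r+b$ with $\infty$ adjoined. Since
$G_0$ contains all maps $z\mapsto a^2z+b$, the set $\Omega$ contains
\[
\alpha_0=\F_r\cup\{\infty\}\qquad\text{and}\qquad
\gamma_0=\lambda^2\F_r\cup\{\infty\}.
\]
Let $M$ be the order of $\lambda^2$ in $\F_q^\times/\F_r^\times$. Then
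$M=(q-1)/(r-1)$ if $\ell$ is odd, and $M=(r+1)/(2,r+1)$ if $\ell=2$. In
particular, $M\ge3$.

\begin{lem}\label{l:scalar}
Suppose that $g\in\PGaL_2(q)$ fixes $\alpha_0$ and $\gamma_0$. Then, for some
$t\in\F_r^\times$, either $g:z\mapsto tz$, or $\ell=2$ and
$g:z\mapsto tz^{-r}$.
\end{lem}

\begin{proof}
As $g$ preserves $\alpha_0\cap\gamma_0=\{0,\infty\}$, it has the form
$z\mapsto tz^{\varepsilon p^i}$ with $\varepsilon=\pm1$ and $0\le i<f$. Since it
fixes $\alpha_0$, we have $t\in\F_r^\times$. Since it fixes $\gamma_0$, we have
$\varepsilon p^i\equiv1\pmod M$. Let $j$ be the least positive integer with
$p^j\equiv\pm1\pmod M$. Then $j$ divides both $i$ and $f$, and $M\le p^j+1$.

If $\ell$ is odd, then $M>\sqrt q+1$, so $j=f$ and $i=0$. If $\ell=2$, then
$r\equiv-1\pmod M$, so $j$ divides $f/2$. Were $j$ a proper divisor, $r$ would be
composite and $M\le\sqrt r+1$. But $M=r+1$ for even $r$, and
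$M=(r+1)/2>\sqrt r+1$ for odd $r\ge9$. Hence $i\in\{0,f/2\}$. As $M\ge3$, the
congruence determines $\varepsilon$ in each case.
\end{proof}

\begin{prop}\label{p:sub}
Let $\alpha,\beta\in\Omega$ be distinct. If $\alpha\cap\beta\ne\varnothing$, or
$\ell$ is odd, or $|G:G_0|$ is odd, then $\alpha$ and $\beta$ lie in a base of
size at most three.
\end{prop}

\begin{proof}
We may take $\alpha=\alpha_0$. Note that the subgroup $\LL_2(r)$ of $G_0$ is
$2$-transitive on $\alpha_0$.

Suppose first that $\alpha$ and $\beta$ meet. Then we may assume that
$\infty\in\beta$ and $0\notin\beta$. An element fixing $\alpha$, $\beta$ and
$\gamma_0$ cannot swap $0$ and $\infty$, so it is a map $z\mapsto tz$ with
$t\in\F_r^\times$, by Lemma~\ref{l:scalar}. It preserves an affine line
$a\F_r+b$ with $b\notin a\F_r$. Hence $(t-1)b\in a\F_r$, and so $t=1$.

Now suppose that they are disjoint, so that $\beta$ consists of $r+1$ elements of
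$\F_q$. Let $c$ be their sum. The translation $z\mapsto z+1$ fixes $\alpha$ and
changes $c$ to $c+1$, so we may assume that $c\ne0$. If $\ell=2$ and $|G:G_0|$ is
odd, then $G$ contains no map $z\mapsto tz^{-r}$, because its associated field
automorphism has order two. So an element fixing $\alpha$, $\beta$ and $\gamma_0$
is again a map $z\mapsto tz$. It satisfies $tc=c$, whence $t=1$.
\end{proof}

When $\ell=2$, we write $\bar z=z^r$ and call the sublines \emph{circles}. Recall
that the circles are the zero sets in $\PP(q)$ of the non-degenerate Hermitian
forms
\begin{equation}\label{e:herm}
az\bar z+\bar cz+c\bar z+b\qquad(a,b\in\F_r,\ c\in\F_q),
\end{equation}
where $\infty$ is a zero when $a=0$. A non-zero degenerate form has exactly one
zero. The reflections in the next proof play the role of the orthogonal matrices
in the proof of \cite[Theorem 4.7]{FHLR}.

\begin{prop}\label{p:even}
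Suppose that $\ell=2$, $r\ge4$ and $|G:G_0|$ is even. Then $b(G)=3$, and two
distinct circles in $\Omega$ are adjacent in $\Sigma(G)$ if and only if they
meet. Moreover, $\Sigma(G)$ is not complete.
\end{prop}

\begin{proof}
As $G\le\PSiL_2(q)$ and $\PSiL_2(q)/G_0$ is cyclic, $G$ contains the map
$z\mapsto\bar z$. The stabiliser of $\alpha_0$ contains this map and $\PGL_2(r)$,
so
\[
|H|\ge2r(r^2-1)>r(r^2+1)\ge|\Omega|.
\]
Thus $b(G)\ge3$. By Proposition~\ref{p:sub}, we have $b(G)=3$, and circles that
meet are adjacent.

Let $\alpha,\beta\in\Omega$ be disjoint, and consider the $\F_r$-span of their
two forms. Up to scalars, it contains $r+1$ non-zero forms, and their zero sets
partition $\PP(q)$. If $d$ of them are degenerate, then $(r+1)^2-dr=r^2+1$, so
$d=2$. Use $G_0$ to move the zeros of these two forms to $0$ and $\infty$. The
span is then generated by $z\bar z$ and $1$, so $\alpha$ and $\beta$ both have
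equations of the form $z\bar z=\text{constant}$.

Let $\gamma$ be any circle, given by \eqref{e:herm}. Define
\[
\tau:z\mapsto c^{1-r}\bar z\quad\text{if }c\ne0,\qquad
\tau:z\mapsto\bar z\quad\text{if }c=0.
\]
Since $c^{1-r}$ is a square in $\F_q$, we have $1\ne\tau\in G$. This map
preserves $z\bar z$ and interchanges $\bar cz$ with $c\bar z$. It therefore fixes
$\alpha$, $\beta$ and $\gamma$. So $\alpha$ and $\beta$ are not adjacent.

It remains to find two disjoint circles in $\Omega$. The group $\PGL_2(q)$ is
transitive on circles, and it is the product of $G_0$ and
$\la z\mapsto\lambda z\ra$. Hence $\Omega$ contains a circle $z\bar z=a$ for some
$a\in\F_r^\times$. Its image under $z\mapsto\lambda^2z$ is the circle
$z\bar z=a\lambda^{2(r+1)}$. The two are disjoint, since $\lambda^{r+1}$ has
order $r-1>2$.
\end{proof}

\begin{lem}\label{l:nine}
In case {\rm(d)} with $q=9$, either \eqref{e:star} holds or $G$ is
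semi-Frobenius.
\end{lem}

\begin{proof}
Here $G$ is $A_6$ or $S_6$, acting on the edges of the complete graph on six
vertices. It is transitive on pairs of meeting edges and on pairs of disjoint
edges. A path of length three is a base for $A_6$, a path of length four is a
base for $S_6$, and each contains both kinds of pair. It remains to note that
$b(S_6)>3$. Indeed, a graph with three edges on six vertices has an isolated edge
or two isolated vertices, so some transposition fixes all its edges.
\end{proof}

\subsection{The remaining subgroups}

For these we count fixed points, in the manner of Liebeck and Shalev \cite{LS}.

\begin{prop}\label{p:small}
Property \eqref{e:star} holds in case {\rm(e)} for $q\ge11$, and in case {\rm(f)}
for $q\ge19$.
\end{prop}

\begin{proof}
Let $K$ be the stabiliser of two distinct points, one of which has stabiliser
$H$. Then $K<H$, as $G$ is primitive and not regular. It suffices to show that
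the proportion $Q$ of points fixed by some prime order subgroup of $K$ is less
than $1$.

Write $n_s(X)$ for the number of subgroups of order $s$ in a group $X$. The
proportion of points fixed by a subgroup is the proportion of its $G$-conjugates
that lie in $H$. The relevant primes $s\in\{2,3,5\}$ differ from $p$. So a
subgroup of order $s$ in $G\cap\PGL_2(q)$ has at least $q(q-1)/2$ conjugates. If
$q=p$, it follows that
\[
Q\le\frac{2}{q(q-1)}\sum_s n_s(K)\,n_s(H).
\]

If $H\le S_4$, then $n_2(H)\le9$ and $n_3(H)\le4$, and $K$ lies in $D_8$, $A_4$
or $S_3$. The sum is at most $45$, $43$ or $31$ respectively, whereas
$q(q-1)/2\ge55$. If $H\cong A_5$, then $(n_2,n_3,n_5)(H)=(15,10,6)$, and $K$ lies
in $A_4$, $D_{10}$ or $S_3$. The sum is at most $85$, $81$ or $55$, whereas
$q(q-1)/2\ge171$.

Finally, let $q=p^2\ge49$, so that $q(q-1)/2\ge1176$. The prime order elements of
$H\setminus G_0$, if any, are the ten transpositions of $S_5$. They are
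$\PGL_2(q)$-conjugate to the field automorphism, whose centraliser in $G_0$ is
$\PGL_2(p)$. So each has at least $p(p^2+1)/2\ge175$ conjugates, and
\[
Q\le\frac{15^2+10^2+6^2}{1176}+\frac{10^2}{175}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Suppose that $b(G)=2$. If $G$ were semi-Frobenius, then it would be a Frobenius
group. Its regular kernel would contain $G_0$, which is impossible as
$H\cap G_0\ne1$. The groups in (ii) are not semi-Frobenius by
Proposition~\ref{p:even}.

Now suppose that neither (i) nor (ii) holds, so that $b(G)\ge3$. By
Theorem~\ref{t:list}, Propositions~\ref{p:tori}, \ref{p:sub} and \ref{p:small},
and Lemma~\ref{l:nine}, the group $G$ is $2$-transitive, satisfies
\eqref{e:star}, or is already known to be semi-Frobenius. In each case
$\Sigma(G)$ is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:A}]
Both assertions are clear if $\Sigma(G)$ is complete. By Theorem~\ref{t:A}, we
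may therefore assume that Proposition~\ref{p:even} applies.

The $M\ge3$ circles $\lambda^{2i}\F_r\cup\{\infty\}$ lie in $\Omega$ and pass
through $0$ and $\infty$. As $G_0$ is $2$-transitive on $\PP(q)$, any two points
of $\PP(q)$ lie on at least three circles in $\Omega$. Given
$\alpha,\beta\in\Omega$, choose distinct points $a\in\alpha$ and $b\in\beta$. Any
circle in $\Omega\setminus\{\alpha,\beta\}$ through $a$ and $b$ is a common
neighbour of $\alpha$ and $\beta$.

Finally, $\alpha_0$ meets its neighbour $\gamma_0$ in two points, and meets its
neighbour $(\F_r+\lambda)\cup\{\infty\}$ in one. Hence $\Sigma(G)$ is not
$G$-arc-transitive, and $G$ is not $2$-transitive.
\end{proof}

\end{document}
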